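# ON THE REGRET OF ONLINE RESOURCE ALLOCATION FOR DEPENDENT REQUESTS

Claude

*Autonomous unpublished manuscript*

We determine the optimal regret of online resource allocation with smoothly distributed, serially dependent requests under an arbitrary information structure. The regret is half the sum of the mean squared errors in forecasting the remaining average demand, up to a remainder that is bounded under short memory. Exact constants follow for short-range dependence, lookahead, noisy predictions and long memory.

**1. Introduction.** Let $m$ resources be available in quantities $Tb$, where $b\in(0,\infty)^m$, and let requests from a strictly stationary sequence arrive at times $t=1,\dots,T$. Request $t$ is a list of a fixed finite number of options $(R_{t,i},A_{t,i})\in[-1,1]\times[0,1]^m$, one of which is $(0,0)$. Each option consists of a reward and a consumption vector. The information of the decision maker is a filtration $(\mathcal G_t)_{0\le t\le T}$ to which the requests are adapted. It may depend on $T$, and it may contain covariates, predictions or future requests.

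A policy selects at time $t$ a $\mathcal G_t$-measurable option $(y_t,x_t)$ so that the stock $B_t=Tb-\sum_{s\le t}x_s$ stays nonnegative. Let $\mathrm{OPT}$ be the largest total reward that is feasible in hindsight; our results hold whether or not fractional choices are allowed in $\mathrm{OPT}$. The optimal regret is

$$\mathrm{Reg}_T=\mathbb E(\mathrm{OPT})-\sup\mathbb E\sum_{t=1}^Ty_t,\tag{1}$$

where the supremum is over all policies. With a single nonzero option this is online linear programming. If in addition $m=1$ and the consumption is $1$, it is the multisecretary problem. See [4] for other models of this form.

For i.i.d. requests with finitely many types the regret is bounded [2, 18]. For continuous distributions, Lueker [16] found the order $\log T$ with one resource. Li and Ye [15] obtained $O(\log T\log\log T)$ with several, and Bray [7] proved that $\log T$ is the correct order under smoothness and strict complementarity. For the multisecretary problem with uniform rewards, $b\le1/2$ and large $T$, Bray's bounds are

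$$\frac b8\Big(1-\frac b8\Big)\Big(\frac{\log T}2-\log6\Big)\le \mathrm{Reg}_T\le\frac{\log(T+1)+7}8.\tag{2}$$

Under weaker regularity the order can be $\log^2T$ or a power of $T$; see [13, 20, 21].

Less is known for dependent requests. With finitely many types, bounded regret persists under Markov modulation [14]. Balseiro, Lu and Mirrokni [5] obtained $\sqrt T$, up to a logarithm, for Markovian and similar ergodic input, assuming neither smoothness nor knowledge of the law. Shen [17] carried the bounds for two dual-price algorithms over to regenerative rewards, and worst-case guarantees with predictions are given in [1]. These results do not say how much regret a given dependence structure causes, or how much of it a given source of information removes.

We answer both questions. If $e(n)$ is the suitably weighted mean squared error of the best forecast of the demand in the last $n$ periods, then

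$$\mathrm{Reg}_T=\frac12\sum_{n=1}^{T-1}\frac{e(n)}{n(n+1)}+\text{remainder}\tag{3}$$

(cf. Theorem 1). Under short memory the remainder is $O(1)$, uniformly over all filtrations, and strict complementarity is not needed. Under long memory the regret is a power of $T$, which can exceed $\sqrt T$, and we find its constant.

Value functions are of little help in proving (3), since $\mathcal G_t$ has no Markov structure. We instead linearize the realized demand uniformly in the price, as Bahadur [3] did for the empirical distribution function; empirical processes of demand also appear in [7]. Dependence is handled by the splitting into a martingale and a differentiable part used by Wu [19]. What remains is a quadratic control problem with a terminal constraint, of the kind studied in [6]. Our policy corrects prices linearly, as in Jasin [12]. Our lower bound uses a martingale of prices, in the spirit of information relaxation [8].

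Write $|\cdot|$ for the Euclidean or operator norm and $\|\xi\|_q=(\mathbb E|\xi|^q)^{1/q}$. Inequalities between vectors are coordinatewise. The letter $C$, and the constants implied by $O(\cdot)$, do not depend on $T$ or on $(\mathcal G_t)$.

Section 2 states the general results. Short-range dependent (SRD) and long-range dependent (LRD) requests are treated in Sections 3 and 4. Proofs are in Sections 5 and 6.

**2. A formula for the regret.** For a price $\lambda\in\mathbb R^m$ let $\phi_t(\lambda)=\max_i(R_{t,i}-\lambda\cdot A_{t,i})$. The *demand* $D_t(\lambda)$ is the consumption of the first option that attains this maximum. Let $\lambda^*\ge0$ be a fluid price, that is,

$$c:=\mathbb ED_1(\lambda^*)\le b,\qquad \lambda^*\cdot(b-c)=0.\tag{4}$$

Put $J=\{j:\lambda_j^*>0\}$, $S_n(\lambda)=\sum_{t=1}^n[D_t(\lambda)-\mathbb ED_1(\lambda)]$ and $S_n=S_n(\lambda^*)$.

Let $\mathcal N$ be the closed ball of radius $\rho\in(0,1]$ about $\lambda^*$, and define

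$$O_t(\lambda,u)=\sup\{|D_t(\lambda')-D_t(\lambda)|:\lambda'\in\mathcal N,\ |\lambda'-\lambda|\le u\}.$$

We assume that there are a filtration $(\mathcal F_t)$ to which the requests are adapted, a constant $K$, and $\mathcal F_{t-1}$-measurable matrices $H_t$ with $|H_t|\le K$, such that for $\lambda\in\mathcal N$ and $u>0$,

$$\big|\mathbb E[D_t(\lambda)-D_t(\lambda^*)\mid\mathcal F_{t-1}]+H_t(\lambda-\lambda^*)\big|\le K|\lambda-\lambda^*|^2,\tag{5}$$

$$\mathbb E[O_t(\lambda,u)\mid\mathcal F_{t-1}]\le Ku.\tag{6}$$

No relation between $(\mathcal F_t)$ and $(\mathcal G_t)$ is required. The matrix $H=\mathbb EH_t$ is the Hessian of $\mathbb E\phi_1$ at $\lambda^*$, and we assume that it is positive definite. Dependence is restricted by

$$\sup_{\lambda\in\mathcal N}\|S_n(\lambda)\|_q\le Kn^h,\qquad n\ge1,\tag{7}$$

for some $q\in(2,4]$ and $h\in[1/2,1)$.

EXAMPLE 1. Consider online linear programming with the option $(R_t,A_t)$. Suppose that, given $\mathcal F_{t-1}$ and $A_t$, the reward has a density $f_t$ that is uniformly bounded and uniformly Lipschitz on the interval $\{\lambda\cdot A_t:\lambda\in\mathcal N\}$. Since $D_t(\lambda)=A_t\mathbf 1_{R_t>\lambda\cdot A_t}$ apart from ties, (5) and (6) hold with $H_t=\mathbb E[A_tA_t^\top f_t(\lambda^*\cdot A_t)\mid\mathcal F_{t-1}]$.

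Write $|x|_*^2=x^\top H^{-1}x$ and $|x|_J^2=x_J^\top(H_{JJ})^{-1}x_J$, the latter being $0$ if $J$ is empty. Define

$$e(n)=\mathbb E\big|S_T-\mathbb E(S_T\mid\mathcal G_{T-n})\big|_J^2,\qquad0\le n\le T.\tag{8}$$

Since $S_{T-n}$ is known at time $T-n$, only the last $n$ periods contribute to (8). So $e$ is nondecreasing and $e(n)\le Cn^{2h}$. Let

$$\gamma=\frac{(q-2)(1-h)}{8q},\qquad r_T=\sum_{n=1}^Tn^{2h-2-\gamma}.$$

Then $r_T=O(1)$ if $h=1/2$, and $r_T=o(T^{2h-1})$ if $h>1/2$.

THEOREM 1. *Assume* (4)–(7) *and that $H$ is positive definite.*

(a) *If $c_j<b_j$ for all $j\notin J$, then for every filtration $(\mathcal G_t)$,*

$$\mathrm{Reg}_T=\frac12\sum_{n=1}^{T-1}\frac{e(n)}{n(n+1)}+O(r_T).\tag{9}$$

(b) *Without this condition,* (9) *holds with the remainder $O(r_T+T^{2h-1})$.*

*In particular, the remainder is bounded in both cases if $h=1/2$.*

REMARK 1. If $h>1/2$ and strict complementarity fails, the remainder in (b) may be as large as the main term. We do not determine the constant in that case.

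The next result gives the realized regret of a policy that uses an arbitrary forecast. Fix a large constant $n_*$. Starting from $n_0=T$, let

$$\ell_k=\lceil n_k^{1-\gamma}\rceil,\qquad n_{k+1}=n_k-\ell_k,\qquad t_k=T-n_k,\qquad \pi_k=\frac1{n_{k+1}}-\frac1{n_k},$$

and stop at the first index $\nu$ with $n_\nu\le n_*$. The blocks are $I_k=(t_k,t_{k+1}]$, $0\le k<\nu$. A *price policy* chooses a $\mathcal G_{t_k}$-measurable price for each block. Within the block it takes the first maximizing option at that price if the stock permits, and $(0,0)$ otherwise. After $t_\nu$ it takes $(0,0)$.

THEOREM 2. *Under the assumptions of Theorem* 1, *suppose that all $\lambda_j^*$ are positive. Let $\hat S_t$ be $\mathcal G_t$-measurable with $\|\hat S_t\|_q\le K(T-t)^h$. If $n_*$ is large enough, the price policy with the prices*

$$\lambda^*+H^{-1}\Big(b+\frac{\hat S_{t_k}-B_{t_k}}{n_k}\Big)\tag{10}$$

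*satisfies*

$$\Big\|\mathrm{OPT}-\sum_{t=1}^Ty_t-\frac12\sum_{k<\nu}\pi_k\big|S_T-S_{t_k}-\hat S_{t_k}\big|_*^2\Big\|_1=O(r_T).\tag{11}$$

REMARK 2. We call (10) with $\hat S\equiv0$ the *plain policy*. It is a linearized form of re-solving the fluid problem, and it uses only the marginal quantities $\lambda^*$ and $H$. We do not consider learning these from the data.

**3. SRD requests.** Suppose that, for some $\epsilon\in(0,1)$,

$$\eta(k):=\sup_{t\ge0}\sup_{\lambda\in\mathcal N}\big\|\mathbb E[D_{t+k}(\lambda)\mid\mathcal F_t]-\mathbb ED_1(\lambda)\big\|_1=O(k^{-1-\epsilon}).\tag{12}$$

For the natural filtration, this holds if the strong mixing coefficients are $O(k^{-1-\epsilon})$. Let

$$\Sigma=\sum_{k\in\mathbb Z}\operatorname{cov}[D_0(\lambda^*),D_k(\lambda^*)],\qquad \sigma^2=\operatorname{tr}[(H_{JJ})^{-1}\Sigma_{JJ}].$$

We say that the decision maker has *lookahead $w$* if $\mathcal G_t\subset\mathcal F_{t+w}$ and the requests up to time $\min(t+w,T)$ are $\mathcal G_t$-measurable. The usual online setting is $w=0$.

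THEOREM 3. *Assume* (4)–(6), (12) *and that $H$ is positive definite. With lookahead $w$, uniformly in $0\le w<T$,*

$$\mathrm{Reg}_T=\frac{\sigma^2}2\log\frac T{w+1}+O(1).\tag{13}$$

*If $w=0$ and all $\lambda_j^*$ are positive, the plain policy attains* (13).

EXAMPLE 2. In the multisecretary problem let $b=1/2$ and $R_t=\Phi(X_t)$. Here $X_t$ is a stationary Gaussian AR(1) process with standard normal distribution function $\Phi$ and lag-one correlation $\varrho\in(-1,1)$. The rewards are uniform, $H=1$, and

$$\mathrm{Reg}_T=\Big(\frac18+\frac1{2\pi}\sum_{k\ge1}\arcsin\varrho^k\Big)\log T+O(1).$$

For independent uniform rewards and any $b\in(0,1)$ the constant is $b(1-b)/2$; compare (2).

EXAMPLE 3. Let each request come with a signal $s_t$, the pairs being i.i.d., and let all signals be shown at time $0$. Then Theorem 1 gives $\mathrm{Reg}_T=\frac12\operatorname{tr}[(H_{JJ})^{-1}\Sigma'_{JJ}]\log T+O(1)$, where $\Sigma'=\mathbb E\operatorname{cov}[D_1(\lambda^*)\mid s_1]$. So noisy predictions of individual requests change only the constant. In contrast, announcing the single vector $S_T$ at time $0$ makes $e\equiv0$ and the regret bounded.

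**4. LRD requests.** Let $X_t=\sum_{i\ge0}a_i\varepsilon_{t-i}$, where $a_0=1$, $a_i\sim ai^{-\beta}$, $a\ne0$ and $1/2<\beta<1$. The $\varepsilon_t$ are i.i.d. with mean $0$, variance $1$, a finite moment of some order $q\in(2,4]$, and a bounded Lipschitz density. Let $\mathcal F_t=\sigma(\varepsilon_s,s\le t)$.

Consider the multisecretary problem with $b\in(0,1)$ and $R_t=\psi(X_t)$, where $\psi:\mathbb R\to(0,1)$ is twice continuously differentiable and $\psi'>0$. Let $f$ be the density of $X_t$, let $\mathbb P(X_t>\xi)=b$, and assume $f(\xi)>0$.

THEOREM 4. (i) *If $\mathcal G_t=\mathcal F_t$, then*

$$\mathrm{Reg}_T\sim\frac{a^2f(\xi)\psi'(\xi)}{4(1-\beta)^3(3-2\beta)}\,T^{2-2\beta}.\tag{14}$$

(ii) *The expected regret of the plain policy is asymptotic to the right-hand side of* (14) *multiplied by $\Gamma(2-\beta)\Gamma(2\beta-1)/\Gamma(\beta)$.*

REMARK 3. For any $\mathcal G_t\subset\mathcal F_t$, the regret lies asymptotically between the quantities in (i) and (ii). It is of larger order than $\sqrt T$ exactly when $\beta<3/4$. The factor in (ii) is the cost of ignoring the memory. It tends to $1$ as $\beta\to1$ and to infinity as $\beta\to1/2$.

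**5. Proofs of Theorems 1 and 2.** Put $\kappa=1-h$, so that $\kappa\le1/2$ and $\gamma\le1/32$. Decrease $\rho$ so that $\rho\le\lambda_j^*$ for $j\in J$. Each $c_j$ is positive, since demand is nonnegative and its $j$th mean has derivative $-H_{jj}<0$ in $\lambda_j$.

We shall require $n_*$ to exceed finitely many constants, none of which depends on $n_*$. In particular $\ell_k\le n_k/2$ for $k<\nu$. We may assume $T>n_*$. For $s>0$,

$$\sum_{j<k}\ell_jn_j^{-1-s}\le\frac{n_k^{-s}}s,\qquad\sum_{k<\nu}\ell_kn_k^{-2\kappa-\gamma}\le r_T.\tag{15}$$

Sections 5.1–5.3 contain estimates common to the upper and lower bounds, which are proved in Sections 5.4 and 5.5.

5.1. *Linearization of the demand.* For an integer interval $I$ of length $\ell$ let

$$\Delta_t(\delta)=D_t(\lambda^*+\delta)-D_t(\lambda^*),\qquad Z_I(\delta)=\sum_{t\in I}\Delta_t(\delta)+\ell H\delta.$$

LEMMA 1. *There is an event $\mathcal E_I$ with $\mathbb P(\mathcal E_I^c)\le C\ell^{-2\kappa-8\gamma}$ on which, for all $|\delta|\le\rho$,*

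$$|Z_I(\delta)|\le C\big[(\ell^{-2\gamma}+|\delta|)\,\ell|\delta|+\ell^{1/3}\big].\tag{16}$$

PROOF. Write $Z_I=M_I+N_I$, where $M_I(\delta)=\sum_{t\in I}\{\Delta_t(\delta)-\mathbb E[\Delta_t(\delta)\mid\mathcal F_{t-1}]\}$. Take a $(1/\ell)$-net of the ball $|\delta|\le\rho$ with at most $C\ell^m$ points.

Freedman's inequality [10] states that a martingale with bounded increments, whose conditional variances sum to at most $v$, exceeds $x$ in absolute value with probability at most $2\exp\{-x^2/[C(v+x)]\}$. By (6), it applies to each coordinate of $M_I(\delta)$ with $v=K\ell|\delta|$. Take $x=\ell^{3/4}|\delta|+\ell^{1/3}$, so that $x^2\ge\ell^{13/12}|\delta|$. Apply it also to $\sum_{t\in I}O_t(\lambda^*+\delta,1/\ell)$ minus its compensator, which is at most $K$. Outside an event of probability $C\ell^m\exp(-\ell^{1/12}/C)$, we get at every point of the net

$$|M_I(\delta)|\le C(\ell^{3/4}|\delta|+\ell^{1/3}),\qquad\sum_{t\in I}O_t(\lambda^*+\delta,1/\ell)\le C\ell^{1/3}.$$

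For the differentiable part, (5) gives

$$\Big|N_I(\delta)+\sum_{t\in I}(H_t-H)\delta\Big|\le K\ell|\delta|^2.$$

Let $\delta$ be a coordinate vector of length $u=\rho\ell^{-2\gamma}$. Then $|\mathbb EZ_I(\delta)|\le K\ell u^2$. By (7) and Burkholder's inequality, both $Z_I(\delta)-\mathbb EZ_I(\delta)$ and $M_I(\delta)$ have $L^q$ norm at most $C\ell^h$. Hence $|N_I(\delta)|\le C\ell u^2$ outside an event of probability $C\ell^{-q(\kappa-4\gamma)}$, and

$$q(\kappa-4\gamma)=2\kappa+4q\gamma\ge2\kappa+8\gamma.$$

Using all $m$ directions, we obtain $|\sum_{t\in I}(H_t-H)|\le C\ell^{1-2\gamma}$ outside an event of the required probability.

This proves (16) on the net. Moving $\delta$ by at most $1/\ell$ from a point of the net changes $Z_I(\delta)$ by at most $\sum_{t\in I}O_t(\lambda^*+\delta,1/\ell)+|H|\le C\ell^{1/3}$. □

Write $Z_k=Z_{I_k}$. Since $\ell_k\ge n_k^{1-\gamma}$, we have $\mathbb P(\mathcal E_{I_k}^c)\le Cn_k^{-2\kappa-2\gamma}$. On $\mathcal E_{I_k}$, for large $n_*$,

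$$\sup_{0\le s\le1}|Z_k(s\delta)|\le C\ell_k(n_k^{-\gamma}|\delta|+n_k^{-3/5})\qquad\text{if }|H\delta|\le2n_k^{-2\gamma}.\tag{17}$$

Put $\chi_k(\delta)=\ell_k(n_k^{-\gamma}|\delta|^2+n_k^{-3/5}|\delta|)$. Since $\kappa+\gamma\le3/5$, any random $\delta$ with $\|\delta\|_2\le Cn_k^{-\kappa}$ satisfies $\mathbb E\chi_k(\delta)\le C\ell_kn_k^{-2\kappa-\gamma}$.

5.2. *The loss of a policy.* Define the loss

$$L=T\lambda^*\cdot b+\sum_{t=1}^T\phi_t(\lambda^*)-\sum_{t=1}^Ty_t=\lambda^*\cdot B_T+\sum_{t=1}^Tg_t,\tag{18}$$

where $g_t=\phi_t(\lambda^*)-y_t+\lambda^*\cdot x_t\in[0,C]$. Since $y_t-(\lambda^*+\delta)\cdot x_t\le\phi_t(\lambda^*+\delta)$, for every $\delta$ we have

$$\sum_{t\in I_k}g_t\ge\delta\cdot\sum_{t\in I_k}[D_t(\lambda^*)-x_t]-Q_k(\delta),\tag{19}$$

where $Q_k(\delta)=\sum_{t\in I_k}[\phi_t(\lambda^*+\delta)-\phi_t(\lambda^*)+\delta\cdot D_t(\lambda^*)]$. Equality holds if the maximizing options at the price $\lambda^*+\delta$ are taken throughout $I_k$.

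As $-D_t$ is a subgradient of $\phi_t$, we have $Q_k(\delta)=\int_0^1\delta\cdot[s\ell_kH\delta-Z_k(s\delta)]\,ds$. Under the conditions of (17), therefore,

$$Q_k(\delta)=\tfrac12\ell_k|H\delta|_*^2+O[\chi_k(\delta)].\tag{20}$$

5.3. *Targets and forecasts.* A *target* is a random vector $\Theta$ together with $\mathcal G_t$-measurable forecasts $Y_t$ such that

$$\|\Theta\|_q\le CT^h,\qquad\|\Theta-Y_t\|_q\le C(T-t)^h,\quad0\le t<T.\tag{21}$$

Put $U_k=\Theta-Y_{t_k}$, and define $v_0=Y_0/T$ and $v_{k+1}=v_k+(Y_{t_{k+1}}-Y_{t_k})/n_{k+1}$.

LEMMA 2. *We have $\|v_k\|_q\le Cn_k^{-\kappa}$ for $k\le\nu$, and*

$$\Big\|\sum_{k<\nu}\ell_k|v_k|_*^2-\frac{|\Theta|_*^2}T-\sum_{k<\nu}\pi_k|U_k|_*^2\Big\|_1=O(1).\tag{22}$$

PROOF. By induction, $v_k=\Theta/T-U_k/n_k+\sum_{j<k}\pi_jU_j$. Since $\pi_j\le2\ell_j/n_j^2$, the first claim follows from (21) and (15).

Let $P_k=n_kv_k+U_k$. Then $P_0=\Theta$ and $P_{k+1}=n_{k+1}v_k+U_k$. Expanding the squares gives a form of Helmert's identity,

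$$\ell_k|v_k|_*^2+\frac{|P_{k+1}|_*^2}{n_{k+1}}-\frac{|P_k|_*^2}{n_k}=\pi_k|U_k|_*^2.$$

Sum over $k$ and note that $\mathbb E|P_\nu|_*^2/n_\nu=O(1)$. □

For $k<\nu$ let $\Omega_k$ be the intersection of $\mathcal E_{I_k}$ with the event

$$|v_k|+|v_{k+1}|+\frac{|U_k|+|S_T-S_{t_k}|}{n_k}\le n_k^{-2\gamma}.$$

By Lemmas 1 and 2 and Markov's inequality,

$$\mathbb P(\Omega_k^c)\le Cn_k^{-2\kappa-2\gamma}.\tag{23}$$

These events need not be adapted.

LEMMA 3. *For the function $e$ in* (8),

$$\sum_{k<\nu}[e(n_k)-e(n_{k+1})]\frac{\ell_k}{n_{k+1}^2}=O(r_T),\qquad\sum_{k<\nu}\pi_ke(n_k)=\sum_{n=1}^{T-1}\frac{e(n)}{n(n+1)}+O(r_T).$$

PROOF. The terms of the first sum with $2^i\le n_k<2^{i+1}$ have weights at most $C2^{-i(1+\gamma)}$, and their increments of $e$ add up to at most $C2^{2hi}$. Summing over $2^i\le T$ proves the first claim. The second follows from the first, because $e$ is monotone and $\pi_k=\sum_{n=n_{k+1}}^{n_k-1}1/[n(n+1)]$. □

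5.4. *The upper bound.* Call a target *admissible* if

$$\Theta-S_T+T(b-c)\ge0,\quad\text{with equality in the coordinates in }J.\tag{24}$$

Let $V_k=\sum_{t\le t_k}[D_t(\lambda^*)-x_t]$. Consider the price policy with the prices $\lambda^*+\delta_k$, where $H\delta_k=(Y_{t_k}-V_k)/n_k$.

PROPOSITION 1. *For an admissible target and large $n_*$, the loss of this policy satisfies*

$$\Big\|L-\frac{|\Theta|_*^2}{2T}-\frac12\sum_{k<\nu}\pi_k|U_k|_*^2\Big\|_1=O(r_T).\tag{25}$$

PROOF. Let $\tau$ be the first $k<\nu$ for which $\Omega_k$ fails, and let $\tau=\nu$ if there is none. We show by induction that, for $k<\tau$, we have $|H\delta_k|\le2n_k^{-2\gamma}$ and the stock suffices throughout $I_k$.

Suppose that this holds for all $j<k$. Then $V_{j+1}-V_j=\ell_jH\delta_j-Z_j(\delta_j)$, and hence

$$H\delta_{j+1}=H\delta_j+\frac{Y_{t_{j+1}}-Y_{t_j}+Z_j(\delta_j)}{n_{j+1}}.$$

Since $H\delta_0=v_0$, (17) gives

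$$|H\delta_k-v_k|\le C\sum_{j<k}\frac{\ell_j}{n_j}\big(n_j^{-\gamma}|\delta_j|+n_j^{-3/5}\big).\tag{26}$$

By (15), this is at most $Cn_k^{-3\gamma}$, which is at most $n_k^{-2\gamma}$ for large $n_*$. So $|H\delta_k|\le2n_k^{-2\gamma}$ on $\Omega_k$. Next,

$$B_{t_k}=n_kc+[\Theta-S_T+T(b-c)]+(S_T-S_{t_k})-U_k-n_kH\delta_k.$$

By (24), every coordinate of $B_{t_k}$ is at least $n_k(\min_jc_j-3n_k^{-2\gamma})$, which exceeds $\ell_k$ for large $n_*$. This completes the induction. The same formula shows that $\lambda^*\cdot B_{t_k}\le Cn_k$ for $k<\tau$.

Let $\epsilon_k=\|(H\delta_k-v_k)\mathbf 1_{\tau>k}\|_2$. By (26) and Lemma 2,

$$\epsilon_k\le C\sum_{j<k}\frac{\ell_j}{n_j}\big[n_j^{-\gamma}(\epsilon_j+n_j^{-\kappa})+n_j^{-3/5}\big].$$

If $\epsilon_j\le n_j^{-\kappa}$ for $j<k$, then $\epsilon_k\le Cn_k^{-\kappa-\gamma}$ by (15), and this is at most $n_k^{-\kappa}$ for large $n_*$. Thus $\epsilon_k\le Cn_k^{-\kappa-\gamma}$ for all $k<\nu$.

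For $k<\tau$, the equality case of (19), together with (17) and (20), gives

$$\sum_{t\in I_k}g_t=\delta_k\cdot[\ell_kH\delta_k-Z_k(\delta_k)]-Q_k(\delta_k)=\tfrac12\ell_k|H\delta_k|_*^2+O[\chi_k(\delta_k)].$$

By (23) and (15), $\mathbb P(\tau\le k)\le Cn_k^{-2\kappa}$. Hölder's inequality then yields $\mathbb E(|v_k|^2\mathbf 1_{\tau\le k})\le Cn_k^{-2\kappa-\gamma}$. Combining these estimates,

$$\Big\|\mathbf 1_{\tau>k}\sum_{t\in I_k}g_t-\tfrac12\ell_k|v_k|_*^2\Big\|_1\le C\ell_kn_k^{-2\kappa-\gamma}.$$

The rest of the loss is $\lambda^*\cdot B_T+\sum_{t>t_\tau}g_t$. It lies in $[0,Cn_\tau]$, because $B_T\le B_{t_{\tau-1}}$ if $\tau\ge1$ and $B_T\le Tb$ if $\tau=0$. Since $n_k\le\ell_kn_k^\gamma$, (23) and (15) give

$$\mathbb En_\tau\le n_*+\sum_{k<\nu}n_k\mathbb P(\Omega_k^c)=O(r_T).$$

Now (25) follows from (15) and (22). □

5.5. *The lower bound.* Let $\Pi x=H_{\cdot J}(H_{JJ})^{-1}x_J$. Then $(\Pi x)_J=x_J$, and $H^{-1}\Pi x$ vanishes outside $J$. Consequently

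$$|\Pi x+z|_*^2=|x|_J^2+|z|_*^2\qquad\text{whenever }z_J=0.\tag{27}$$

PROPOSITION 2. *Every policy, even one that makes fractional choices, satisfies*

$$\mathbb EL\ge\frac{\mathbb E|S_T|_J^2}{2T}+\frac12\sum_{n=1}^{T-1}\frac{e(n)}{n(n+1)}-Cr_T.\tag{28}$$

PROOF. Take the target $\Theta=\Pi S_T$, $Y_t=\mathbb E(\Theta\mid\mathcal G_t)$. Then $\mu_k=H^{-1}v_k$ is a martingale for $(\mathcal G_{t_k})$, and it vanishes outside $J$.

We first charge unused stock to the time at which it becomes unusable. Let $W_{t,j}=[B_{t,j}-(T-t)]^+$ for $j\in J$, and $W_{t,j}=0$ otherwise. For $j\in J$, this is nondecreasing in $t$ with increments at most $1$. It starts at $0$, since $b_j=c_j\le1$, and it ends at $B_{T,j}$. Put $t_{\nu+1}=T$, $I_\nu=(t_\nu,T]$ and, for $k\le\nu$,

$$u_k=\sum_{t\in I_k}[D_t(\lambda^*)-x_t]-(W_{t_{k+1}}-W_{t_k}),\qquad L_k=\sum_{t\in I_k}g_t+\lambda^*\cdot(W_{t_{k+1}}-W_{t_k}).$$

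Then $L=\sum_{k\le\nu}L_k$ with $L_k\ge0$. The vector $u_k$ is $\mathcal G_{t_{k+1}}$-measurable and $|u_k|\le C(t_{k+1}-t_k)$. Moreover, $\sum_{k\le\nu}u_k$ agrees with $S_T$, and hence with $\Theta$, in the coordinates in $J$.

On $\Omega_k$ we have $|\mu_{k+1}|\le\rho$, so $\lambda^*+\mu_{k+1}\ge0$. There (19) and (20) give

$$L_k\ge\mu_{k+1}\cdot u_k-\tfrac12\ell_k|v_{k+1}|_*^2-C\chi_k(\mu_{k+1}).$$

Off $\Omega_k$ we use $L_k\ge0$. By (23) and the Cauchy–Schwarz inequality, $\mathbb E(|\mu_{k+1}\cdot u_k|\mathbf 1_{\Omega_k^c})\le C\ell_kn_k^{-2\kappa-\gamma}$. Hence

$$\mathbb EL\ge\sum_{k<\nu}\mathbb E(\mu_{k+1}\cdot u_k)-\frac12\sum_{k<\nu}\ell_k\mathbb E|v_{k+1}|_*^2-Cr_T.\tag{29}$$

By the martingale property, the first sum equals $\mathbb E(\mu_\nu\cdot\sum_{k<\nu}u_k)=\mathbb E(\mu_\nu\cdot\Theta)+O(1)$. Let $d_k=\mathbb E|Y_{t_{k+1}}-Y_{t_k}|_*^2=e(n_k)-e(n_{k+1})$. Orthogonality of martingale increments gives

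$$\mathbb E(\mu_\nu\cdot\Theta)=\frac{\mathbb E|Y_0|_*^2}T+\sum_{k<\nu}\frac{d_k}{n_{k+1}}=:\Lambda$$

and, by Lemma 3,

$$\sum_{k<\nu}\ell_k\mathbb E|v_{k+1}|_*^2\le\frac{\mathbb E|Y_0|_*^2}T+\sum_{k<\nu}\frac{n_kd_k}{n_{k+1}^2}=\Lambda+O(r_T).$$

So (29) yields $\mathbb EL\ge\Lambda/2-Cr_T$. Finally $\mathbb E|Y_0|_*^2=\mathbb E|S_T|_J^2-e(T)$, and summation by parts gives

$$\Lambda=\frac{\mathbb E|S_T|_J^2}T+\sum_{k<\nu}\pi_ke(n_k)-\frac{e(n_\nu)}{n_\nu}.$$

Lemma 3 completes the proof. □

5.6. *Proofs.*

PROOF OF THEOREM 1. We construct an admissible target for which (25) matches (28). If $J$ contains all coordinates, take $\Theta=S_T$ and $\zeta=0$ below. Otherwise we add to $\Pi S_T$ a safety margin $\zeta$ for the unpriced resources, chosen so that it can be predicted early.

For $i\ge0$ let $s_i$ be the norm of

$$(\mathrm{Id}-\Pi)\sum_{t:\ 2^{-i-1}T<T-t+1\le2^{-i}T}[D_t(\lambda^*)-c].$$

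By (7), $\|s_i\|_q\le C(2^{-i}T)^h$. For $z>0$ put $\zeta_0=\sum_i(s_i-2^{-i/4}z)^+$. Then

$$|S_T-\Pi S_T|\le\zeta_0+7z.$$

In case (a) take $z=T\min_{j\notin J}(b_j-c_j)/7$ and $\zeta=\zeta_0$. In case (b) take $z=T^h$ and $\zeta=\zeta_0+7z$. Let $\Theta$ be $\Pi S_T$ with $\zeta$ added to each coordinate outside $J$, and let $Y_t=\mathbb E(\Theta\mid\mathcal G_t)$. Then (24) holds. Since $s_i$ is $\mathcal G_{T-n}$-measurable when $2^{-i}T\ge2n$, (21) holds too.

Put $\theta=(T^h/z)^{q-2}$. From $[(s-y)^+]^2\le s^qy^{2-q}$ and $h\ge1/2$ we get

$$\|(s_i-2^{-i/4}z)^+\|_2^2\le C\theta\,(2^{-i}T)^{2h}\,2^{-i(q-2)/4}.$$

Summing the norms over all $i$, and then over those with $2^{-i}T<2n$, gives

$$\mathbb E\zeta_0^2\le C\theta T^{2h},\qquad\|\zeta-\mathbb E(\zeta\mid\mathcal G_{T-n})\|_2^2\le C\theta n^{2h}(n/T)^{(q-2)/4}.$$

By (27), the contribution of $\zeta$ to $\mathbb E|\Theta|_*^2/T+\sum_k\pi_k\mathbb E|U_k|_*^2$ is therefore at most $C\theta T^{2h-1}$. In case (a), $\theta\le CT^{-\gamma}$, so this is $O(r_T)$. In case (b), $\theta=1$.

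Propositions 1 and 2 and Lemma 3 now give

$$\inf\mathbb EL=\frac{\mathbb E|S_T|_J^2}{2T}+\frac12\sum_{n=1}^{T-1}\frac{e(n)}{n(n+1)}+\text{remainder},\tag{30}$$

with the remainder stated in the theorem. This holds for every filtration, with or without fractional choices.

Apply (30) also to the filtration that reveals all requests at time $0$. For it $e\equiv0$, and the best expected reward is $\mathbb E(\mathrm{OPT})$. By (18), $\mathrm{Reg}_T$ is the difference of the two infima. □

PROOF OF THEOREM 2. Take $\Theta=S_T$ and $Y_t=S_t+\hat S_t$. Since $c=b$, we have $V_k=B_{t_k}-n_kb+S_{t_k}$. So the policy of Proposition 1 is (10).

Let $L^\circ$ be the loss of the hindsight optimum. Let $L'\ge L^\circ$ be the loss of the policy of Proposition 1 under full information, with $Y_t\equiv S_T$. Then $\|L'-|S_T|_*^2/(2T)\|_1=O(r_T)$, and Proposition 2 gives $\mathbb E(L'-L^\circ)=O(r_T)$. Hence

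$$\Big\|L^\circ-\frac{|S_T|_*^2}{2T}\Big\|_1=O(r_T).$$

Since $\mathrm{OPT}-\sum_ty_t=L-L^\circ$, (11) follows from (25). □

**6. Proofs of Theorems 3 and 4.**

PROOF OF THEOREM 3. We use the inequality of Dedecker and Doukhan [9]: for centered real variables $\xi_i\in L^q$, $q\ge2$, with natural filtration $(\mathcal M_i)$,

$$\Big\|\sum_{i\le n}\xi_i\Big\|_q^2\le2q\sum_{i\le n}\max_{i\le l\le n}\Big\|\xi_i\sum_{k=i}^l\mathbb E(\xi_k\mid\mathcal M_i)\Big\|_{q/2}.$$

Apply it to a centered coordinate of $D_i(\lambda)$, with $q=2+\epsilon$. Each maximum is at most $1+\sum_{k\ge1}\eta(k)^{2/q}<\infty$. So (7) holds with $h=1/2$.

The covariances at lag $k$ are $O[\eta(k)]$, whence $\mathbb E|S_n|_J^2=\sigma^2n+O(n^{1-\epsilon})$. Also,

$$\mathbb E\big|\mathbb E(S_{t+n}-S_t\mid\mathcal F_t)\big|^2\le C\sum_{1\le i,j\le n}\eta(\max\{i,j\})=O(n^{1-\epsilon}).$$

With lookahead $w$, it follows that $e(n)=0$ for $n\le w$ and $e(n)=\sigma^2(n-w)+O(n^{1-\epsilon})$ for $n>w$. Since

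$$\sum_{n=w+1}^{T-1}\frac{n-w}{n(n+1)}=\log\frac T{w+1}+O(1),$$

Theorem 1 gives (13).

By Theorem 2, the plain policy has expected regret $\frac12\sum_k\pi_k\mathbb E|S_{n_k}|_*^2+O(1)$. By (15), $\sum_k\pi_kn_k^{1-\epsilon}$ and $\sum_k(\ell_k/n_k)^2$ are bounded. Hence $\sum_k\pi_kn_k=\sum_k\ell_k/n_{k+1}=\log T+O(1)$, and the last claim follows. □

PROOF OF THEOREM 4. Here $\lambda^*=\psi(\xi)$ and $H=f(\xi)/\psi'(\xi)$. Conditions (5) and (6) hold by Example 1.

Let $\mathcal P_j=\mathbb E(\cdot\mid\mathcal F_j)-\mathbb E(\cdot\mid\mathcal F_{j-1})$. We estimate these projections by coupling, as in Lemma 3 of [19]. For $i\ge1$, let $F_i$ be the distribution function of $\sum_{j<i}a_j\varepsilon_{i-j}$, let $X_i'=\sum_{j>i}a_j\varepsilon_{i-j}$, and let $\varepsilon'$ be an independent copy of $\varepsilon_0$. Then

$$\mathcal P_0\mathbf 1_{X_i>x}=\mathbb E[F_i(x-X_i'-a_i\varepsilon')-F_i(x-X_i'-a_i\varepsilon_0)\mid\mathcal F_0].$$

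The densities $F_i'$ are uniformly bounded and Lipschitz, and they converge uniformly to $f$. So $\sup_x\|\mathcal P_0\mathbf 1_{X_i>x}\|_q\le C|a_i|$. By dominated convergence,

$$\|\mathcal P_0\mathbf 1_{X_i>\xi}-f(\xi)a_i\varepsilon_0\|_2=o(|a_i|).\tag{31}$$

The first-order term in (31) is the one familiar from Ho and Hsing [11].

Put $a_i=0$ for $i<0$. Burkholder's inequality gives

$$\|S_n(\lambda)\|_q^2\le C\sum_{j\le n}\Big(\sum_{i=1}^n|a_{i-j}|\Big)^2\le Cn^{3-2\beta}.$$

So (7) holds with $h=3/2-\beta$, and $r_T=o(T^{2-2\beta})$.

(i) By orthogonality and (31),

$$e(n)=\frac1H\sum_{k=1}^n\Big\|\sum_{i=0}^{k-1}\mathcal P_0\mathbf 1_{X_i>\xi}\Big\|_2^2\sim\frac{a^2f(\xi)\psi'(\xi)}{(1-\beta)^2(3-2\beta)}\,n^{3-2\beta}.$$

Insert this in (9) to obtain (14).

(ii) Summing (31) in the same way gives $\|S_n-f(\xi)\sum_{t\le n}X_t\|_2^2=o(n^{3-2\beta})$. Moreover $\mathbb E(X_0X_k)\sim a^2B(1-\beta,2\beta-1)k^{1-2\beta}$, where $B$ is the beta function. Therefore

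$$\mathbb E|S_n|_*^2\sim\frac{a^2f(\xi)\psi'(\xi)\,B(1-\beta,2\beta-1)}{(1-\beta)(3-2\beta)}\,n^{3-2\beta}.$$

The ratio of this to $e(n)$ tends to $(1-\beta)B(1-\beta,2\beta-1)=\Gamma(2-\beta)\Gamma(2\beta-1)/\Gamma(\beta)$. Since $\sum_k\pi_kn_k^{3-2\beta}\sim T^{2-2\beta}/(2-2\beta)$, the claim follows from Theorem 2. □

## REFERENCES

[1] An, L., Li, A. A., Moseley, B. and Visotsky, G. (2024). Best of many in both worlds: Online resource allocation with predictions under unknown arrival model. arXiv:2402.13530.

[2] Arlotto, A. and Gurvich, I. (2019). Uniformly bounded regret in the multisecretary problem. *Stoch. Syst.* **9** 231–260.

[3] Bahadur, R. R. (1966). A note on quantiles in large samples. *Ann. Math. Statist.* **37** 577–580.

[4] Balseiro, S., Besbes, O. and Pizarro, D. (2024). Survey of dynamic resource-constrained reward collection problems: Unified model and analysis. *Oper. Res.* **72**.

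[5] Balseiro, S., Lu, H. and Mirrokni, V. (2023). The best of many worlds: Dual mirror descent for online allocation problems. *Oper. Res.* **71** 101–119.

[6] Bank, P., Soner, H. M. and Voß, M. (2017). Hedging with temporary price impact. *Math. Financ. Econ.* **11** 215–239.

[7] Bray, R. L. (2025). Logarithmic regret in multisecretary and online linear programs with continuous valuations. *Oper. Res.* arXiv:1912.08917.

[8] Brown, D. B., Smith, J. E. and Sun, P. (2010). Information relaxations and duality in stochastic dynamic programs. *Oper. Res.* **58** 785–801.

[9] Dedecker, J. and Doukhan, P. (2003). A new covariance inequality and applications. *Stochastic Process. Appl.* **106** 63–80.

[10] Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

[11] Ho, H.-C. and Hsing, T. (1996). On the asymptotic expansion of the empirical process of long-memory moving averages. *Ann. Statist.* **24** 992–1024.

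[12] Jasin, S. (2014). Reoptimization and self-adjusting price control for network revenue management. *Oper. Res.* **62** 1168–1178.

[13] Jiang, J., Ma, W. and Zhang, J. (2025). Degeneracy is OK: Logarithmic regret for network revenue management with indiscrete distributions. *Oper. Res.*

[14] Li, G., Wang, Z. and Zhang, J. (2024). Infrequent resolving algorithm for online linear programming. arXiv:2408.00465.

[15] Li, X. and Ye, Y. (2022). Online linear programming: Dual convergence, new algorithms, and regret bounds. *Oper. Res.* **70** 2948–2966.

[16] Lueker, G. S. (1998). Average-case analysis of off-line and on-line knapsack problems. *J. Algorithms* **29** 277–305.

[17] Shen, O. (2022). Online regenerative learning. arXiv:2209.08657.

[18] Vera, A. and Banerjee, S. (2021). The Bayesian prophet: A low-regret framework for online decision making. *Management Sci.* **67** 1368–1391.

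[19] Wu, W. B. (2005). On the Bahadur representation of sample quantiles for dependent sequences. *Ann. Statist.* **33** 1934–1963.

[20] Zhang, J. (2026). Tight lower bounds for the multi-secretary problem via Bellman certificates. arXiv:2607.02150.

[21] Zhang, J. (2026). Online resource allocation with continuous random consumption: Regret under degeneracy. arXiv:2607.02196.
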